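\documentclass[12pt,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[scr=boondox]{mathalfa}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GLin}{GL}
\newcommand{\MC}[1]{\omega_{{}_{#1}}}
\newcommand{\Rt}[1]{\operatorname{R}_{#1}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\pe}{\mathscr{e}}
\newcommand{\pg}{\mathscr{g}}
\newcommand{\pa}{\mathscr{a}}
\newcommand{\pb}{\mathscr{b}}
\newcommand{\dd}{\mathrm{d}}

\title[Multiplying geometric leaves]{Multiplying geometric leaves and the de Rham decomposition of Cartan geometries}
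\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}We give a short proof of Erickson's product decomposition theorem for Cartan geometries and of the resulting generalization of the de Rham theorem. Both follow from a single multiplication map on geometric leaves, which induces a covering map of base manifolds. No homotopy lemma, local splitting theorem, or Cartan--Ambrose--Hicks theorem is needed. We also show by example that the generalized de Rham theorem requires a hypothesis that is used in its original proof but missing from its statement, and we give that hypothesis in a necessary and sufficient form.\end{abstract}

\maketitle

\section{Introduction}
Given commuting subgroups $A$ and $B$ of a Lie group, the easiest way to compare $A\times B$ with the ambient group is to multiply. The map $(a,b)\mapsto ab$ always exists, and its failure to be injective is measured by $A\cap B$. Going the other way is harder, since we cannot write down $ab\mapsto(a,b)$ until we know that factorizations are unique.

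The same difficulty appears in the decomposition theorem of de Rham \cite{deRham}. The proof in \cite{KN} builds projections from a Riemannian manifold onto its two prospective factors, and subdivides homotopies to see that they are well-defined. Wu \cite{Wu} maps the product into the manifold instead, at the cost of the Cartan--Ambrose--Hicks theorem, and Yu \cite{Yu} combines the two methods. Maltz \cite{Maltz} avoids homotopies by assembling local product decompositions into a covering space.\footnote{Another proof of the de Rham theorem is given in \cite{Pantilie}, which we have not been able to consult.}

For arbitrary Cartan geometries, Erickson characterized products in Theorem 7.3 of \cite{Erickson} and derived a de Rham theorem as Corollary 7.5. His proof of the theorem constructs the analogue of $ab\mapsto(a,b)$ from compositions of flows. His proof of the corollary then has to establish unique factorization, which it does by means of local splittings, projections of paths, and a homotopy lemma modeled on \cite{KN}. He also indicates an alternative through the generalized Cartan--Ambrose--Hicks theorem of \cite{BH}. We know of no other proofs in this generality.

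Here, we use the same compositions of flows to construct the analogue of $(a,b)\mapsto ab$. It is well-defined by a one-line computation, and on base manifolds it is a covering map with one sheet for each point where the two factors meet. The product theorem is the case of one sheet, and the de Rham theorem is the remark that simple connectivity forces this case.

One qualification is unavoidable: Corollary 7.5 of \cite{Erickson} is false as printed. Its proof asserts that a certain surjective submersion is a fibration, and this can fail. We prove the corollary whenever that assertion holds, and in fact under a condition that is necessary for the conclusion. The condition is automatic for the usual Riemannian, pseudo-Riemannian, and affine products, and whenever the holonomy group lies in the product subgroup.

Section \ref{preliminaries} fixes definitions and conventions. The multiplication map is constructed in Section \ref{multiplication}, and the two decomposition results are deduced from it in Section \ref{products}. The counterexample, on which the proofs do not depend, occupies Section \ref{example}.

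\section{Preliminaries}\label{preliminaries}
We use the terminology of \cite{Erickson}; general background can be found in \cite{CapSlovak} and \cite{McKayIntro}. Paths are piecewise smooth. A \emph{model} $(G,H)$ consists of a Lie group and a closed subgroup with $G/H$ connected.

\begin{definition}A \emph{Cartan geometry} $(\sG,\omega)$ of type $(G,H)$ over $M$ is a principal $H$-bundle $q_{{}_H}:\sG\to M$ with a $\mathfrak{g}$-valued $1$-form $\omega$ that is an isomorphism on each tangent space, satisfies $\Rt{h}^*\omega=\Ad_{h^{-1}}\omega$, and reproduces the generators of the $H$-action. A \emph{geometric map} is an $H$-equivariant smooth map pulling one such form back to another.\end{definition}

A geometric map covers a local diffeomorphism of base manifolds, and it is an isomorphism exactly when that base map is bijective.

For $X\in\mathfrak{g}$, we write $\phi_X$ for the time-one flow of $\omega^{-1}(X)$, on its maximal domain. The geometry is \emph{complete} when every $\phi_X$ is defined everywhere. Its \emph{curvature} is given by
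\begin{equation}\label{curvature}\Omega^\omega(X\wedge Y)=[X,Y]-\omega([\omega^{-1}(X),\omega^{-1}(Y)]).\end{equation}

The \emph{development} of a path $\gamma$ in $\sG$ is the path $\gamma_{{}_G}$ from the identity $e\in G$ with $\gamma_{{}_G}^*\MC{G}=\gamma^*\omega$, where $\MC{G}$ is the Maurer--Cartan form. If $h$ is a path from $e$ in $H$, then
\begin{equation}\label{gauge}(\gamma h)_{{}_G}=\gamma_{{}_G}h,\end{equation}
since both sides pull $\MC{G}$ back to $\Ad_{h^{-1}}\gamma^*\omega+h^*\MC{H}$. The \emph{holonomy group} $\Hol_\pe(\sG,\omega)$ consists of the elements $\gamma_{{}_G}(1)h$, where $h\in H$ and $\gamma(0)=\pe=\gamma(1)h$.

\begin{definition}Suppose $J\leq G$ is a Lie subgroup whose components all meet $H$. The \emph{geometric leaf} $\pe\circ J$ is the set of points $\gamma(1)h$, where $h\in H\cap J$ and $\gamma$ is a path from $\pe\in\sG$ whose development stays in $J$. It is \emph{well-defined} when $\Omega^\omega(\mathfrak{j}\wedge\mathfrak{j})\subseteq\mathfrak{j}$ along it, that is, when it is a union of integral manifolds of $\omega^{-1}(\mathfrak{j})$.\end{definition}

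As in \cite{Erickson}, a well-defined leaf is regarded as an initial submanifold of $\sG$, and as a Cartan geometry of type $(J,H\cap J)$ over the connected manifold $(\pe\circ J)/(H\cap J)$. By definition, a path tangent to $\omega^{-1}(\mathfrak{j})$ cannot exit the leaf. The flows of the leaf are therefore the restrictions of those of $\sG$, and the leaf is complete if $\sG$ is.

The following setting will be in force through Section \ref{products}. Let $(A,P)$, $(B,K)$, and $(G,H)$ be models, with an inclusion $A\times B\hookrightarrow G$ whose image $AB$ satisfies\footnote{The first equality is tacit in \cite{Erickson}, where $\pe\circ AB$ is treated as a geometry of type $(A\times B,P\times K)$. It also follows from the third condition of Theorem \ref{productstructure}.} $H\cap AB=PK$ and $\mathfrak{a}+\mathfrak{b}+\mathfrak{h}=\mathfrak{g}$. Let $(\sG,\omega)$ have type $(G,H)$ over a connected manifold $M$, and fix $\pe\in\sG$ such that
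\[\sA:=\pe\circ A,\qquad\sB:=\pe\circ B,\qquad\sL:=\pe\circ AB\]
are well-defined and $q_{{}_H}(\sL)=M$. We denote their base manifolds by $M_A$, $M_B$, and $N$, and the restrictions of $\omega$ to $\sA$ and $\sB$ by $\alpha$ and $\beta$. Because $(\mathfrak{a}+\mathfrak{b})/(\mathfrak{p}+\mathfrak{k})\to\mathfrak{g}/\mathfrak{h}$ is an isomorphism, $q_{{}_H}$ induces a surjective local diffeomorphism
\[\nu:N\to M.\]
For the same reason, the \emph{extension} $(\sA\times\sB)\times_{PK}H$ has a unique Cartan connection of type $(G,H)$ restricting to $\alpha+\beta$ on $\sA\times\sB$.

\begin{definition}We say that $(\sG,\omega)$ is the \emph{product of type $(G,H)$} of its leaves $\sA$ and $\sB$ when there is a geometric isomorphism $(\sA\times\sB)\times_{PK}H\to\sG$ taking $(\pe,\pe,e)$ to $\pe$.\end{definition}

The condition on basepoints is not spelled out in \cite{Erickson}. It strengthens the assertion that a geometry splits, and the converse assertions need it.\footnote{Give $\mathrm{SU}(2)\times\mathrm{SU}(2)$ the affine connection for which left-invariant vector fields are parallel, and let $A$ and $B$ be the two $\mathbb{R}^3$ factors of the translation group $\mathbb{R}^6$. For a basis $X_i$ of $\mathfrak{su}(2)$, take $\pe$ to be the frame formed by the $(X_i,0)$ and the $(X_i,X_i)$. Both leaves are copies of $\mathrm{SU}(2)$, so the geometry is abstractly isomorphic to their product, yet the flows in the two directions do not commute.}

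\section{Multiplying geometric leaves}\label{multiplication}
In a Lie group, we reach $ab$ from $a$ by applying a right-translation that takes $e$ to $b$. In a Cartan geometry, we can do the same with compositions of flows.

\begin{definition}An \emph{$A$-move} is a finite composition of maps $\phi_X$ and $\Rt{p}$, with $X\in\mathfrak{a}$ and $p\in P$, viewed as a partially defined map from $\sL$ to itself. We define \emph{$B$-moves} likewise, using $\mathfrak{b}$ and $K$. We say that \emph{the flows commute} when
\[\phi_X\phi_Y\pg=\phi_Y\phi_X\pg\qquad\text{for all }X\in\mathfrak{a},\ Y\in\mathfrak{b},\ \pg\in\sL,\]
each side being defined whenever the other is.\end{definition}

The inverse of an $A$-move is an $A$-move. The orbits of the $A$-moves in $\sA$ are open and $P$-invariant, and $M_A$ is connected, so $\sA$ is exactly the orbit of $\pe$. Similarly, $\sB$ is the orbit of $\pe$ under the $B$-moves.

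\begin{proposition}\label{covering}Suppose the flows commute. Then, there is a geometric map $\mu:\sA\times\sB\to\sL$ with $\mu(\pe,\pe)=\pe$ whose base map $\bar{\mu}:M_A\times M_B\to N$ is a covering map with $|\sA\cap\sB|$ sheets.\end{proposition}
\begin{proof}Throughout, $u$ denotes an $A$-move and $v$ a $B$-move. Since $A$ and $B$ commute, each $\Rt{p}$ commutes with each $\Rt{k}$ and preserves $\omega^{-1}(Y)$ for $Y\in\mathfrak{b}$, and each $\Rt{k}$ preserves $\omega^{-1}(X)$ for $X\in\mathfrak{a}$. Together with the hypothesis, this gives $uv=vu$ as partially defined maps. It follows that
\begin{equation}\label{domains}\text{if $u\pg$ is defined, then $v$ is defined at $u\pg$ exactly when it is defined at $\pg$,}\end{equation}
and likewise with $u$ and $v$ exchanged. Indeed, if $vu\pg$ is defined, then so is $uv\pg$, hence so is $v\pg$; for the converse, replace $(u,\pg)$ by $(u^{-1},u\pg)$.

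For $\pa=u\pe\in\sA$ and $\pb=v\pe\in\sB$, we may therefore set
\[\mu(\pa,\pb):=v\pa=vu\pe=uv\pe=u\pb.\]
The expression $v\pa$ does not involve the choice of $u$, and $u\pb$ does not involve the choice of $v$, so $\mu$ is well-defined. These two expressions and \eqref{domains} also show that, for every $A$-move $u'$ and $B$-move $v'$,
\begin{equation}\label{equivariance}\mu(u'\pa,v'\pb)=u'v'\mu(\pa,\pb),\end{equation}
each side being defined whenever the other is. Applied to right-translations, \eqref{equivariance} says that $\mu$ is $PK$-equivariant. Applied to flows, it says that $\mu(\phi_X\pa,\phi_Y\pb)=\phi_X\phi_Y\mu(\pa,\pb)$. Since $(X,Y)\mapsto(\phi_X\pa,\phi_Y\pb)$ is a chart near $(0,0)$, the map $\mu$ is smooth, and differentiating at $(0,0)$ gives $\mu^*\omega=\alpha+\beta$. Thus, $\mu$ is geometric.

Next, fix $\pg\in\sL$ and choose complements $\mathfrak{m}$ to $\mathfrak{p}$ in $\mathfrak{a}$ and $\mathfrak{n}$ to $\mathfrak{k}$ in $\mathfrak{b}$. The map $(X,Y)\mapsto q_{{}_{PK}}(\phi_X\phi_Y\pg)$ identifies a small ball around $0$ in $\mathfrak{m}\times\mathfrak{n}$ with an open set $U\subseteq N$. By \eqref{equivariance}, each $(\pa,\pb)\in\mu^{-1}(\pg)$ gives a smooth section
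\[(X,Y)\mapsto q_{{}_{PK}}(\phi_X\pa,\phi_Y\pb)\]
of $\bar{\mu}$ over all of $U$. Every point of $\bar{\mu}^{-1}(U)$ lies on exactly one of these sections: by \eqref{equivariance}, $\phi_X\times\phi_Y$ is a bijection from $\mu^{-1}(\pg)$ to $\mu^{-1}(\phi_X\phi_Y\pg)$ with inverse $\phi_{-X}\times\phi_{-Y}$, and by $PK$-equivariance, each fiber of $\mu$ projects bijectively onto the corresponding fiber of $\bar{\mu}$. Sections of a local diffeomorphism have open images, so $U$ is evenly covered. As $N$ is connected, $\bar{\mu}$ is a covering map with $|\mu^{-1}(\pe)|$ sheets.

Finally, if $\pa=u\pe$, $\pb=v\pe$, and $\mu(\pa,\pb)=\pe$, then $\pa=v^{-1}\pe$ lies in $\sA\cap\sB$ and determines $\pb=u^{-1}\pe$. Conversely, if $\pa=u\pe=v^{-1}\pe$ is a point of $\sA\cap\sB$, then $v\pe$ is defined by \eqref{domains}, and $\mu(\pa,v\pe)=v\pa=\pe$. Hence, $|\mu^{-1}(\pe)|=|\sA\cap\sB|$.\end{proof}

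Trivializing a map by flows that it intertwines is a known technique; the third paragraph above is the argument of Theorem 2 in \cite{McKayOrbit}, carried out on base manifolds. Flows of the fields $\omega^{-1}(X)$ were also used in \cite{SchmalzSlovak} to split certain CR geometries locally. Note that, when $\sL$ is complete, the moves form two commuting groups of diffeomorphisms, and every mention of domains can be deleted from the proof.

\section{Product decompositions}\label{products}
We can now read off Theorem 7.3 of \cite{Erickson}.

\begin{theorem}\label{productstructure}In the setting of Section \ref{preliminaries}, $(\sG,\omega)$ is the product of type $(G,H)$ of $\sA$ and $\sB$ if and only if
\begin{itemize}
\item $\sA\cap\sB=\{\pe\}$;
\item the flows commute;
\item whenever $h\in H$ and both $\pg$ and $\pg h$ lie in $\sL$, we have $h\in PK$.
\end{itemize}\end{theorem}
\begin{proof}Suppose the conditions hold. The second gives us $\mu$, and the map $(\pa,\pb,h)\mapsto\mu(\pa,\pb)h$ from $(\sA\times\sB)\times_{PK}H$ to $\sG$ is geometric by uniqueness of the extended connection. It takes $(\pe,\pe,e)$ to $\pe$, and its base map is $\nu\circ\bar{\mu}$. The first condition says that $\bar{\mu}$ is bijective and the third says that $\nu$ is, so we have an isomorphism.

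Conversely, identify $\sG$ with the extension. Every path from $\pe$ has the form $ch$, with $c$ a path from $(\pe,\pe)$ in $\sA\times\sB$ and $h$ a path from $e$ in $H$. By \eqref{gauge}, its development stays in $AB$ exactly when $h$ stays in $H\cap AB=PK$. Thus, $\sL=\sA\times\sB$, with the $A$-moves acting on the first factor and the $B$-moves on the second, and all three conditions follow.\end{proof}

The de Rham theorem takes no further construction.

\begin{corollary}\label{deRham}Suppose, in addition, that $M$ is simply connected and that $(\sG,\omega)$, or just $\sL$, is complete. Then, $(\sG,\omega)$ is the product of type $(G,H)$ of $\sA$ and $\sB$ if and only if $\nu$ is a covering map and $\Omega^\omega_\pg(X\wedge Y)=0$ for all $X\in\mathfrak{a}$, $Y\in\mathfrak{b}$, and $\pg\in\sL$.\end{corollary}
\begin{proof}Two complete vector fields have commuting flows exactly when their bracket vanishes, so by \eqref{curvature}, the curvature condition says that the flows commute. Necessity now follows from Theorem \ref{productstructure}. For sufficiency, $\nu$ is a connected covering of the simply connected manifold $M$, so it is bijective. Then $N$ is simply connected, so the connected covering $\bar{\mu}$ has one sheet. All three conditions of Theorem \ref{productstructure} therefore hold.\end{proof}

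Corollary 7.5 of \cite{Erickson} is this statement without the condition on $\nu$, and its proof relies on $q_{{}_H}|_\sL$ being a fibration. That property is one of several that make the condition automatic.

\begin{proposition}\label{automatic}The map $\nu$ is a covering map in each of the following cases:
\begin{itemize}
\item $\Hol_\pe(\sG,\omega)\leq AB$;
\item $q_{{}_H}|_\sL:\sL\to M$ is a fibration;
\item $AB$ acts transitively on $G/H$.
\end{itemize}\end{proposition}
\begin{proof}In the first case, represent two points of a fiber of $\nu$ by the endpoints of paths $\gamma$ and $\delta$ from $\pe$ in $\sL$, so that $\delta(1)=\gamma(1)h$ for some $h\in H$. Following $\gamma$ and then $\Rt{h^{-1}}\delta$ backward gives the holonomy element $\gamma_{{}_G}(1)h\delta_{{}_G}(1)^{-1}$. Hence, $h\in H\cap AB=PK$, and $\nu$ is bijective.

In the other two cases, paths in $M$ lift to $\sL$, and so to $N$, from any prescribed starting point. For a fibration, this holds by definition. In the transitive case, first take a lift $\gamma$ to $\sG$ starting at the prescribed point of $\sL$. Since $AB\to G/H$ is a principal bundle, there is a path $h$ from $e$ in $H$ such that $\gamma_{{}_G}h$ stays in $AB$, and then $\gamma h$ stays in $\sL$ by \eqref{gauge}. Now, pull a complete Riemannian metric on $M$ back to $N$. Geodesics lift, so $N$ is complete, and a local isometry between connected Riemannian manifolds with complete domain is a covering map (Theorem IV.4.6 of \cite{KN}).\end{proof}

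To recover the classical theorem, consider a complete simply connected Riemannian manifold with a parallel orthogonal splitting $TM=T_1\oplus T_2$. Let $\pe$ be an adapted orthonormal frame, and let $A$ and $B$ be the Euclidean groups of the two summands, so that $AB$ is transitive. The Cartan geometry is complete, because integral curves of $\omega^{-1}(X)$ project to curves of constant speed and the fibers are compact. The torsion vanishes, and for $X\in T_1$ and $Y\in T_2$ we have $\langle R(X,Y)Z,W\rangle=\langle R(Z,W)X,Y\rangle=0$. The first Bianchi identity then gives $R(T_1,T_1)T_2=0=R(T_2,T_2)T_1$. Thus, the leaves are well-defined, $\sL$ is the bundle of adapted frames, and Corollary \ref{deRham} applies.

\section{A leaf that wraps over itself}\label{example}
When $AB$ has only an open orbit in $G/H$, the manifold $N$ can spread over all of $M$ while covering some parts more often than others. Neither completeness nor simple connectivity prevents this. Our example starts from the familiar spherical orbifold $S^3/\mathfrak{S}_3$; we smooth its connection along the singular circle and take $N$ to be a wide tube around that circle.

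\begin{proposition}\label{counterexample}There is a complete Cartan geometry over a simply connected manifold, in the setting of Section \ref{preliminaries}, such that $\Omega^\omega(\mathfrak{a}\wedge\mathfrak{b})=0$ but $M_A\times M_B$ is not simply connected. In particular, it is not isomorphic to the extension of $\sA\times\sB$, even if basepoints are ignored.\end{proposition}
\begin{proof}We first build $M$, along with what will turn out to be $N$ and $\nu$. Let $\Gamma=\mathfrak{S}_3$ act by permutations on $V=\{z\in\mathbb{C}^3:z_1+z_2+z_3=0\}$, let $S$ be the unit sphere of $V$, and set $M=S/\Gamma$. The elementary symmetric functions give a homeomorphism $V/\Gamma\cong\mathbb{C}^2$, so $M\times\mathbb{R}_+\cong\mathbb{C}^2\setminus\{0\}$, and the compact space $M$ is simply connected. In the unitary coordinates
\[x=\frac{z_1-z_2}{\sqrt{2}},\qquad y=\frac{z_1+z_2-2z_3}{\sqrt{6}},\]
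the transposition $\sigma=(1\,2)$ acts by $(x,y)\mapsto(-x,y)$. The action on $S$ is free away from the three disjoint circles $z_i=z_j$, whose common image we call $C\subset M$.

On $S$, the three numbers $\frac{1}{2}|z_i-z_j|^2$ add up to $\frac{3}{2}$. One of them is therefore at most $\frac{1}{2}$, and if one vanishes, then the other two equal $\frac{3}{4}$. Consequently, the tube $T=\{z\in S:|x|^2<\frac{2}{3}\}$ meets every orbit, while its closure meets only the circle $x=0$. Using $w=x^2/|x|=\rho e^{i\theta}$, extended by $0$ at $x=0$, we identify $T/\langle\sigma\rangle$ with the open solid torus
\[N=\{(w,y)\in\mathbb{C}^2:|w|^2+|y|^2=1,\ |w|^2<\tfrac{2}{3}\}.\]
The natural map $\nu:N\to M$ is surjective. For small $\varepsilon>0$, it takes $\{\rho<\varepsilon\}$ homeomorphically onto a neighborhood $U$ of $C$, and
\begin{equation}\label{onesheet}\nu^{-1}(U)=\{\rho<\varepsilon\}.\end{equation}
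We use this homeomorphism to extend the smooth structure of $M\setminus C$ across $C$, making $\nu$ a local diffeomorphism.

Over $M\setminus C$, the trivial bundle $S\times V$ descends to a flat Hermitian bundle $E$, with unit section $\tau(z)=z$. The $\sigma$-equivariant maps $f_1=(\bar{x}/|x|,0)$ and $f_2=(0,1)$ form a unitary frame $f$ of $\nu^*E$ where $\rho>0$, in which $\tau=wf_1+yf_2$ and $\dd f_1=-\frac{i}{2}\dd\theta\,f_1$. Extend $E$ and $\tau$ across $C$ by declaring $f$ to be a smooth unitary frame over $U$. Choose a smooth function $\chi(\rho)\in[0,1]$ that is $0$ near $0$ and $1$ for $\rho\geq\varepsilon/2$, and replace the flat connection over $U$ by
\[\nabla f_1=-\tfrac{i}{2}\chi(\rho)\,\dd\theta\,f_1,\qquad\nabla f_2=0.\]
This gives a smooth unitary connection over $M$, and by \eqref{onesheet}, the same formulas describe its pullback on all of $N$. Moreover,
\[\nabla\tau=e^{i\theta}\big(\dd\rho+i\rho(1-\tfrac{\chi}{2})\,\dd\theta\big)f_1+\dd y\,f_2,\]
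which equals $\dd w\,f_1+\dd y\,f_2$ near $\rho=0$, is injective on every tangent space. Since $|\tau|=1$, it induces an isomorphism $TM\to E/\mathbb{R}\tau$.

Let $G=\GLin_2\mathbb{C}$, let $\xi=(0,1)\in\mathbb{C}^2$, and let $H$ be the stabilizer of the ray $\mathbb{R}_+\xi$, so that $G/H\cong S^3$. Take $\sG$ to be the $H$-bundle of complex frames $\pg:\mathbb{C}^2\to E_m$ with $\pg\xi\in\mathbb{R}_+\tau(m)$, and $\omega$ to be the restriction of the connection form of $\nabla$. A vector in $\ker\omega$ projects to a vector along which $\nabla\tau\in\mathbb{R}\tau$, so it is vertical, hence zero. As $\dim\sG=\dim G$, the form $\omega$ is a Cartan connection. Along an integral curve of $\omega^{-1}(X)$, we have $\pg(t)=\Pi_t\,\pg(0)\exp(tX)$, where $\Pi_t$ is parallel transport. Because $\Pi_t$ is unitary, the norms of $\pg(t)$ and $\pg(t)^{-1}$ stay bounded for bounded $t$. Because $M$ is compact, the curve then stays in a compact subset of $\sG$ for bounded $t$, so $(\sG,\omega)$ is complete.

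Let $A\cong\mathrm{U}(1,1)$ be the group preserving $Q(w,y)=2|y|^2-|w|^2$, so that $P=A\cap H\cong\mathrm{U}(1)$ and, by dimension, $\mathfrak{a}+\mathfrak{h}=\mathfrak{g}$. The connected group $A$ is transitive on $\{Q=2\}$, and $N$ is the set of unit vectors with $Q>0$, so $n(a)=a\xi/|a\xi|$ identifies $A/P$ with $N$. Define
\[\iota:A\to\sG,\qquad a\mapsto f_{n(a)}\circ a.\]
This map is $P$-equivariant and covers $\nu$, so it is an immersion. The connection matrix in the frame $f$ is diagonal and imaginary, hence lies in $\mathfrak{a}$, so $\iota^*\omega$ takes values in $\mathfrak{a}$. Since $\iota(a)$ and $a$ have the same norm, $\iota$ is proper.

It is also injective. If $\iota(a)=\iota(a')$, then the frames $f_{n(a)}$ and $f_{n(a')}$ differ by a unitary matrix preserving $Q$, which must be diagonal, so they determine the same line $\mathbb{C}f_2$ in $E$. But distinct points in a fiber of $\nu$ are represented by $z$ and $\gamma z$ in a free orbit, with $\gamma\notin\langle\sigma\rangle$, and their lines in $\{z\}\times V$ are $\{z_1=z_2\}$ and $\gamma^{-1}\{z_1=z_2\}$, which are different. Thus, $n(a)=n(a')$, and so $a=a'$.

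We conclude that $\iota(A)$ is a closed, connected, embedded, $P$-invariant integral manifold of $\omega^{-1}(\mathfrak{a})$. By uniqueness for ordinary differential equations, a path tangent to $\omega^{-1}(\mathfrak{a})$ cannot exit it. It is therefore the well-defined leaf $\sA$ through $\pe=\iota(e)$, its base is the solid torus $N$, and $q_{{}_H}(\sA)=\nu(N)=M$. This proves the proposition with $B$ trivial. For an example with two nontrivial factors, take the Cartesian product with $(\mathbb{R},\dd t)$ and let $B=\mathbb{R}\leq G\times\mathbb{R}$; the base $M\times\mathbb{R}$ is simply connected, while $N\times\mathbb{R}$ is not.\end{proof}

In this example, $\bar{\mu}$ is a diffeomorphism and only the third condition of Theorem \ref{productstructure} fails, so the product theorem itself is unaffected.

\end{document}
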